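\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rk}}

\title[A short proof of the Hodge-Riemann relations for Schur classes]{A short proof of the Hodge-Riemann bilinear relations\\ for Schur classes of ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an ample vector bundle on a projective manifold $X$ of dimension $d$. Ross and Toma showed that the Schur classes $s_\lambda(E)$ with $|\lambda|=d-2$ and $\lambda_1\le\rank(E)$ have the Hard Lefschetz and Hodge-Riemann properties on $H^{1,1}(X;\R)$. We give a short proof from classical Hodge theory, which covers $\R$-twisted bundles and derived Schur classes as well. It rests on the observation that the defect in the Hodge-Index inequality is monotone as $E$ is twisted by an ample class.
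\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be an ample class on a projective manifold $X$ of dimension $d\ge 2$. Hodge theory tells us that the pairing $\int_X\alpha\beta h^{d-2}$ on $H^{1,1}(X;\R)$ is positive on $h$ and negative definite on its orthogonal complement. Accordingly, a class $\Omega\in H^{d-2,d-2}(X;\R)$ is said to have the \emph{Hodge-Riemann property} with respect to $h$ if $\int_X h^2\Omega>0$ and
$$\int_X\alpha^2\Omega<0\quad\text{for all non-zero }\alpha\in H^{1,1}(X;\R)\text{ with }\int_X\alpha h\,\Omega=0.$$
The pairing $\int_X\alpha\beta\,\Omega$ is then non-degenerate. So, by Poincar\'e duality, $\Omega$ also has the \emph{Hard Lefschetz property}: multiplication by $\Omega$ is an isomorphism $H^{1,1}(X;\R)\to H^{d-1,d-1}(X;\R)$.

The purpose of this paper is to give a short proof of the following theorem \cite[Theorems 1.1 and 5.3]{RT1}.

\begin{theorem}[Ross-Toma; = Theorem \ref{thm:main} and Corollary \ref{cor:derived}]\label{thm:intro}
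Let $X$ and $h$ be as above, and let $E$ be an ample vector bundle of rank $e$ on $X$, possibly $\R$-twisted. Let $e\ge\lambda_1\ge\cdots\ge\lambda_N\ge0$ be a partition of $d-2$. Then the Schur class
$$s_\lambda(E)=\det\big(c_{\lambda_k-k+l}(E)\big)_{1\le k,l\le N}$$
has the Hodge-Riemann property with respect to $h$, and hence the Hard Lefschetz property. The same is true of $s_\lambda^{(i)}(E)h^i$ for $0\le i\le d-2$, where $s_\lambda^{(i)}$ is the $i$-th derived Schur polynomial.
\end{theorem}

\begin{center}
*
\end{center}

The non-strict form of these inequalities has a short proof \cite{RT2}, and the difficulty of the theorem lies in excluding equality. We do this by means of the following statement.

\begin{proposition}[= Proposition \ref{prop:monotone}]\label{prop:intro}
Set $Q_t(\alpha,\beta)=\int_X\alpha\beta\, s_\lambda(E\langle th\rangle)$. For each $\alpha\in H^{1,1}(X;\R)$ the \emph{Hodge-Index defect}
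$$g(t)=\frac{Q_t(\alpha,h)^2}{Q_t(h,h)}-Q_t(\alpha,\alpha)$$
is non-negative and non-decreasing on the open interval where $E\langle th\rangle$ is ample.
\end{proposition}

Thus if $g(0)=0$ then $g$ vanishes for small negative $t$, and being a rational function it vanishes identically. Letting $t\to\infty$ gives equality in the classical Hodge-Index inequality, so $\alpha$ is a multiple of $h$.\\

\noindent{\bf Comparison with other work: } The proof in \cite{RT1} first treats $c_{d-2}(E)$ by induction on the rank. It then passes to the singular cones of Fulton-Lazarsfeld \cite{FL}, and uses their positivity theorem and resolution of singularities. Equality is excluded in \cite[\S4]{RT1} by an induction that alternates between two families of statements, with separate arguments at the first and last steps. Ross and Toma later shortened the proof of the non-strict inequalities \cite{RT2} and recast the treatment of equality as linear algebra \cite[\S3]{RT3}. Together these give a second proof, in which that induction is retained. Lu-Zheng \cite{LuZ} extend this linear algebra, and with it the theorem, to other bidegrees.

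A different approach is due to Larson-Stapledon \cite{LS}, and relies on theorems of Kashiwara-Kawai and Cattani-Kaplan-Schmid. It yields inequalities in all degrees, among them the non-strict form of Theorem \ref{thm:intro} \cite[Example 1.3]{LS}. They also recover the strict positivity of \cite{FL} by a perturbation argument \cite[Theorem 1.4]{LS}. There are further generalizations by Li-Zheng \cite{LiZ}, to certain nef bundles on K\"ahler manifolds, and by Li \cite{Li}, to Schubert classes. We have seen only excerpts of these last two preprints, so our comparison does not extend to their proofs.

Several of our ingredients are borrowed. The results of \S\ref{sec:nef} on nef bundles are known \cite{BG,FL,DPS,RT2}, and the continuity argument used there comes from \cite{BG} and \cite[Proposition 3.1]{RT1}. In place of the cones we use the smooth flag variety of Kempf-Laksov \cite{KL}, which serves in \cite[\S2]{LuZ} to resolve them, and we compute on it as Darondeau-Pragacz do \cite{DP}. The use of a product with $\P^1$, and of twists of both signs, is taken from \cite{RT1}. The two inequalities behind Proposition \ref{prop:intro} are essentially conditions (B2) and (B3) of \cite[\S3]{RT3}. Polynomial dependence on $t$ is used in \cite[Remark 7.3]{RT2} to get the Hodge-Riemann property for all but finitely many twists.

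What is new, to our knowledge, is to read these two inequalities as the sign and the monotonicity of a single rational function. This removes the inductions on the rank and on hyperplane sections. The resulting proof involves no singular varieties and no degenerations of Hodge structures. Nor does it assume the theorems of Bloch-Gieseker and Fulton-Lazarsfeld, since the cases we need are proved along the way in a few lines each.\\

\noindent{\bf Main ideas in the proof: } A Schur class of a nef bundle is the push-forward of the top Chern class of another nef bundle. By the argument of Bloch-Gieseker, the associated intersection form therefore has at most one positive eigenvalue. We apply this fact twice. On $X$ it gives $g\ge0$. On $H\times\P^1$, where $H$ is a hyperplane section of $X$, it gives $g'\ge0$. The reason is that the point class $\tau$ of $\P^1$ has square zero, so twisting by $\tau$ computes a first derivative.\\

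\noindent{\bf Organization: } Conventions and background are in \S\ref{sec:prelim}. The non-strict inequalities are proved in \S\ref{sec:nef}, and Theorem \ref{thm:intro} in \S\ref{sec:main}. Two extensions are noted in \S\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Manifolds are complex, projective and connected, and vector bundles have positive rank. An ample class is the first Chern class of an ample line bundle, and a nef class is a limit of K\"ahler classes. Pullbacks are usually omitted from the notation.

We use the following two facts about a K\"ahler class $\omega$ on a manifold $M$ of dimension $n$ \cite[Chapter 6]{Voisin}.
\begin{itemize}
\item (Hard Lefschetz) Multiplication by $\omega$ is injective on $H^{n-1}(M;\R)$.
\item (Hodge-Index) If $n\ge2$, the form $\int_M\alpha\beta\,\omega^{n-2}$ on $H^{1,1}(M;\R)$ is positive on $\omega$ and negative definite on the orthogonal complement of $\omega$.
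\end{itemize}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:linear}
Let $B$ be a real symmetric bilinear form with at most one positive eigenvalue. Suppose that $B(v,v)\ge0$ and that $B(v,\cdot)$ is not identically zero. Then $B(v,w)=0$ implies $B(w,w)\le0$.
\end{lemma}
\begin{proof}
Suppose $B(v,w)=0$ and $B(w,w)>0$. Pick $u$ with $B(v,u)>0$. After subtracting a multiple of $w$ from $u$, we have in addition $B(u,w)=0$. For small $s>0$ the vector $v+su$ has positive square and is orthogonal to $w$. So $B$ is positive definite on a plane, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $f$ be a real rational function, not identically zero, with no poles on an open interval $I$. If $f\ge0$ and $f'\ge0$ on $I$, then $f>0$ on $I$.
\end{lemma}
\begin{proof}
If $f(t_0)=0$ with $t_0\in I$, then $f$ vanishes on the infinite set $\{t\in I:t\le t_0\}$.
\end{proof}

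\subsection{$\R$-twisted vector bundles}\label{sec:twisted}
An \emph{$\R$-twisted bundle} $E=V\langle\delta\rangle$ on $M$ is a pair consisting of a vector bundle $V$ and a class $\delta\in H^{1,1}(M;\R)$. Its Chern roots are those of $V$, each increased by $\delta$. We put $E\langle\delta'\rangle=V\langle\delta+\delta'\rangle$, and $E\otimes G=(V\otimes G)\langle\delta\rangle$ for a vector bundle $G$. Let $\pi:\P(E)\to M$ be the bundle of one-dimensional quotients of $V$, and set $\xi=c_1(\cO(1))+\delta$. If $r$ is the rank, then
\begin{equation}\label{eq:grothendieck}
\xi^r-c_1(E)\xi^{r-1}+\cdots+(-1)^rc_r(E)=0,
\end{equation}
since this holds for $\delta=0$ and the left side does not depend on $\delta$.

We call $E$ \emph{ample} if $\xi$ is a K\"ahler class, and \emph{nef} if $\xi$ is nef. For $\delta=0$ these are the usual notions. The following properties are standard \cite[\S6.2]{Laz}.
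\begin{enumerate}
\item[(a)] Ampleness is preserved by restriction to submanifolds. Nefness is preserved by pullbacks, by quotients and by twisting with nef classes.
\item[(b)] If $E$ is nef and $\omega$ is a K\"ahler class, then $E\langle\omega\rangle$ is ample.
\item[(c)] If $V_1\langle\delta\rangle,\ldots,V_m\langle\delta\rangle$ are nef, then so is $(V_1\oplus\cdots\oplus V_m)\langle\delta\rangle$.
\end{enumerate}
They are usually stated for rational $\delta$, but hold in general.\footnote{Property (a) is immediate from the definitions. For (b), $\xi+C\omega$ is K\"ahler for $C\gg1$, and $\xi+\omega=(1-C^{-1})\xi+C^{-1}(\xi+C\omega)$. For (c), by (b) and a limit we may assume each $V_k\langle\delta\rangle$ is ample. Fix a form $\theta$ representing $\delta$. There are then smooth functions $\varphi_k$ on $V_k^*$ minus its zero section with $\varphi_k(cv)=\varphi_k(v)+\log|c|^2$ and $\theta+\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi_k\ge0$. Put $\varphi_k(0)=-\infty$. The regularized maximum \cite[I.5.18]{Dem} of $\varphi_1(v_1),\ldots,\varphi_m(v_m)$ is smooth on $\bigoplus V_k^*$ minus its zero section and has the same two properties. So the class $\xi$ of the direct sum has a semipositive representative.}

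\subsection{Schur polynomials}
Throughout, $\lambda$ is a partition $e\ge\lambda_1\ge\cdots\ge\lambda_N\ge0$ with $N\ge1$, and $|\lambda|=\sum_k\lambda_k$. We set $s_\lambda=\det(c_{\lambda_k-k+l})$, where $c_q$ is the $q$-th elementary symmetric polynomial in $x_1,\ldots,x_e$ (zero unless $0\le q\le e$). The \emph{derived Schur polynomials} of \cite{RT1} are the coefficients in
$$s_\lambda(x_1+t,\ldots,x_e+t)=\sum_{i\ge0}s_\lambda^{(i)}(x_1,\ldots,x_e)\,t^i.$$
So for an $\R$-twisted bundle $E$ of rank $e$,
\begin{equation}\label{eq:taylor}
s_\lambda(E\langle\delta\rangle)=\sum_{i\ge0}s_\lambda^{(i)}(E)\,\delta^i.
\end{equation}
The last coefficient is the constant $\kappa:=s_\lambda^{(|\lambda|)}=s_\lambda(1,\ldots,1)$. It counts the semistandard tableaux with entries in $\{1,\ldots,e\}$ whose shape is conjugate to $\lambda$ \cite[I.(3.5), I.(5.12)]{Mac}. That shape has $\lambda_1\le e$ rows, so $\kappa>0$.

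\subsection{The Bloch-Gieseker theorem}
We recall the argument of \cite{BG} in the case we need.

\begin{lemma}\label{lem:BG}
Let $F$ be an ample $\R$-twisted bundle of rank $r$ on a manifold $W$ of dimension $r+2k$. Then the form $\int_W\alpha\beta\,c_r(F)$ on $H^{k,k}(W;\R)$ is non-degenerate.
\end{lemma}
\begin{proof}
If $\alpha$ is in the kernel of the form, then $\alpha\,c_r(F)=0$ by Poincar\'e duality. On $\P(F)$ put
$$\eta=\xi^{r-1}-c_1(F)\xi^{r-2}+\cdots+(-1)^{r-1}c_{r-1}(F).$$
By \eqref{eq:grothendieck} we have $\xi\alpha\eta=\pm\alpha\,c_r(F)=0$. The class $\alpha\eta$ has degree $2(k+r-1)=\dim\P(F)-1$, so $\alpha\eta=0$ by Hard Lefschetz. Hence $\alpha=\pi_*(\alpha\eta)=0$.
\end{proof}

\section{Inequalities for nef bundles}\label{sec:nef}

\subsection{Top Chern classes}

\begin{proposition}\label{prop:top}
Let $F$ be a nef $\R$-twisted bundle of rank $r$ on a manifold $W$.
\begin{enumerate}
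\item If $\dim W=r$, then $\int_Wc_r(F)\ge0$.
\item If $\dim W=r+2$, then the form $\int_W\alpha\beta\,c_r(F)$ on $H^{1,1}(W;\R)$ has at most one positive eigenvalue.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\dim W=r+2k$ and fix a K\"ahler class $\omega$. By \S\ref{sec:twisted}(b) and Lemma \ref{lem:BG}, the forms $\int_W\alpha\beta\,c_r(F\langle t\omega\rangle)$ on $H^{k,k}(W;\R)$ are non-degenerate for $t>0$, so they all have the same signature. As $t\to\infty$ we have $t^{-r}c_r(F\langle t\omega\rangle)\to\omega^r$, so this is the signature of the non-degenerate form $\int_W\alpha\beta\,\omega^r$. The latter is positive definite if $k=0$, and has exactly one positive eigenvalue if $k=1$. Now let $t\to0$.
\end{proof}

\subsection{Schur classes}
Fix complex vector spaces $A_1\subset\cdots\subset A_N$ with $\dim A_k=e-\lambda_k+k$. Let $Z_k$ be the variety of flags $D_1\subset\cdots\subset D_k$ with $D_j\subset A_j$ and $\dim D_j=j$, and write $D_j$ also for the tautological bundles, with $D_0=0$. Then $Z_0$ is a point, and $Z_k\to Z_{k-1}$ is the bundle of lines in $A_k/D_{k-1}$, with fibres of dimension $m_k:=e-\lambda_k$. So $Z:=Z_N$ is a projective manifold of dimension $Ne-|\lambda|$. The next lemma is a form of the Kempf-Laksov formula \cite{KL,DP}.

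\begin{lemma}\label{lem:push}
Let $E$ be an $\R$-twisted bundle of rank $e$ on a manifold $Y$, and let $p:Y\times Z\to Y$ be the projection. Then $p_*c_{Ne}(E\otimes D_N^*)=s_\lambda(E)$.
\end{lemma}
\begin{proof}
The Chern roots of $D_N^*$ are $y_k=-c_1(D_k/D_{k-1})$, so
$$c_{Ne}(E\otimes D_N^*)=\prod_{k=1}^NC(y_k),\qquad\text{where }C(z)=\sum_qc_q(E)z^{e-q}.$$
By the push-forward formula for a projective bundle \cite[\S\S3.1--3.2]{Ful}, the image of $y_k^n$ under $Z_k\to Z_{k-1}$ is the part of degree $n-m_k$ in
$$c(A_k/D_{k-1})^{-1}=c(D_{k-1})=\prod_{j<k}(1-y_j).$$
This is the coefficient of $z^{m_k+k-1}$ in $z^n\prod_{j<k}(z-y_j)$. Applying this for $k=N,\ldots,1$ in turn, we see that $p_*\prod_kC(y_k)$ is the coefficient of $\prod_kz_k^{m_k+k-1}$ in
$$\prod_kC(z_k)\prod_{j<k}(z_k-z_j)=\det\big(z_k^{l-1}C(z_k)\big)_{1\le k,l\le N}.$$
The variable $z_k$ occurs only in row $k$, and the coefficient of $z_k^{m_k+k-1}$ in $z_k^{l-1}C(z_k)$ is $c_{\lambda_k-k+l}(E)$. The result is therefore $s_\lambda(E)$.
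\end{proof}

\begin{proposition}\label{prop:nef}
Let $E$ be a nef $\R$-twisted bundle of rank $e$ on a manifold $Y$.
\begin{enumerate}
\item If $\dim Y=|\lambda|$, then $\int_Ys_\lambda(E)\ge0$.
\item If $\dim Y=|\lambda|+2$, then the form $\int_Y\alpha\beta\,s_\lambda(E)$ on $H^{1,1}(Y;\R)$ has at most one positive eigenvalue.
\end{enumerate}
\end{proposition}
\begin{proof}
The bundle $F=E\otimes D_N^*$ on $W=Y\times Z$ is a quotient of $E\otimes A_N^*$, so it is nef by \S\ref{sec:twisted}(a),(c). We have $\dim W-\rank(F)=\dim Y-|\lambda|$. By Lemma \ref{lem:push}, $\int_Y\gamma\,s_\lambda(E)=\int_W\gamma\,c_{Ne}(F)$ for all $\gamma\in H^*(Y;\R)$. Both claims now follow from Proposition \ref{prop:top}, since restricting a form to a subspace cannot increase the number of positive eigenvalues.
\end{proof}

\section{The Hodge-Riemann property for Schur classes}\label{sec:main}

\subsection{Setup for the proof}
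Let $E$ be an ample $\R$-twisted bundle of rank $e$ on a manifold $X$ of dimension $d\ge1$, and let $h$ be an ample class. The statements below are unaffected by rescaling $h$, so we take $h$ to be very ample. Put
$$E_t=E\langle th\rangle,\qquad\Omega_t=s_\lambda(E_t),\qquad I=\{t\in\R:E_t\text{ is ample}\}.$$
The K\"ahler cone of $\P(E)$ is open and convex, so $I$ is an open interval containing $0$. By \eqref{eq:taylor}, $\Omega_t$ is a polynomial in $t$ with derivative $\Omega_t'=h\,s_\lambda^{(1)}(E_t)$, and
\begin{equation}\label{eq:limit}
t^{-|\lambda|}\Omega_t\longrightarrow\kappa h^{|\lambda|}\quad\text{as }t\to\infty.
\end{equation}

Choose a smooth divisor $H$ of class $h$. It is connected if $d\ge2$; for $d=1$ we argue on each component. Let
$$Y=H\times\P^1,\qquad\tau=c_1(\cO_{\P^1}(1)).$$
Then $\dim Y=d$, and $E_t\langle\tau\rangle$ is nef on $Y$ for $t\in I$. As $\tau^2=0$, we have $s_\lambda(E_t\langle\tau\rangle)=\Omega_t+\tau s_\lambda^{(1)}(E_t)$. Hence for all $\gamma\in H^*(X;\R)$,
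\begin{equation}\label{eq:derivative}
\int_Y\gamma\,s_\lambda(E_t\langle\tau\rangle)=\int_X\gamma\,\Omega_t'\qquad\text{and}\qquad\int_Y\gamma\tau\,s_\lambda(E_t\langle\tau\rangle)=\int_X\gamma h\,\Omega_t.
\end{equation}

\subsection{Positivity}
The method is seen most simply in top degree, where it gives the positivity theorem of \cite{FL} for manifolds.

\begin{proposition}\label{prop:FL}
If $|\lambda|=d$, then $\int_Xs_\lambda(E)>0$.
\end{proposition}
\begin{proof}
The polynomial $f(t)=\int_X\Omega_t$ is non-zero by \eqref{eq:limit}. Proposition \ref{prop:nef}(1) on $X$ gives $f\ge0$ on $I$. On $Y$ it gives $f'\ge0$ on $I$, by \eqref{eq:derivative}. So $f(0)>0$ by Lemma \ref{lem:rational}.
\end{proof}

The proposition also holds, trivially, when $X$ is a point.

\subsection{Monotonicity of the Hodge-Index defect}
From now on $d\ge2$ and $|\lambda|=d-2$. Define
\begin{align*}
Q_t(\alpha,\beta)&=\int_X\alpha\beta\,\Omega_t&&\text{on }H^{1,1}(X;\R),\\
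R_t(\alpha,\beta)&=\int_Y\alpha\beta\,s_\lambda(E_t\langle\tau\rangle)&&\text{on }H^{1,1}(Y;\R).
\end{align*}
For $t\in I$ each of these forms has at most one positive eigenvalue, by Proposition \ref{prop:nef}(2). Moreover
\begin{equation}\label{eq:positive}
Q_t(h,h)>0\quad\text{for }t\in I,
\end{equation}
by Proposition \ref{prop:FL} applied to $E_t$ on each component of the intersection of two general divisors of class $h$.

\begin{proposition}\label{prop:monotone}
For $\alpha\in H^{1,1}(X;\R)$, the rational function
$$g(t)=\frac{Q_t(\alpha,h)^2}{Q_t(h,h)}-Q_t(\alpha,\alpha)$$
has no poles on $I$, and satisfies $g\ge0$ and $g'\ge0$ there.
\end{proposition}
\begin{proof}
There are no poles by \eqref{eq:positive}. For $t\in I$ set
$$\alpha_t=\alpha-\frac{Q_t(\alpha,h)}{Q_t(h,h)}\,h,\qquad\text{so that}\qquad Q_t(\alpha_t,h)=0\quad\text{and}\quad g(t)=-Q_t(\alpha_t,\alpha_t).$$
Lemma \ref{lem:linear} with $B=Q_t$ and $v=h$ gives $g(t)\ge0$.

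The derivative of $\alpha_t$ is a multiple of $h$, so it is $Q_t$-orthogonal to $\alpha_t$. Therefore, by \eqref{eq:derivative},
$$g'(t)=-\int_X\alpha_t^2\,\Omega_t'=-R_t(\alpha_t,\alpha_t).$$
From $\tau^2=0$ and the second formula in \eqref{eq:derivative} we get
$$R_t(\tau,\tau)=0,\qquad R_t(\tau,h)=Q_t(h,h)>0,\qquad R_t(\tau,\alpha_t)=Q_t(h,\alpha_t)=0.$$
So Lemma \ref{lem:linear} with $B=R_t$ and $v=\tau$ gives $g'(t)\ge0$.
\end{proof}

\subsection{Proof of the Hodge-Riemann property}

\begin{theorem}\label{thm:main}
Let $E$ be an ample $\R$-twisted bundle of rank $e$ on a projective manifold $X$ of dimension $d\ge2$, and let $\lambda$ be a partition of $d-2$ with $\lambda_1\le e$. Then $s_\lambda(E)$ has the Hodge-Riemann property with respect to every ample class $h$.
\end{theorem}
\begin{proof}
We have $Q_0(h,h)>0$ by \eqref{eq:positive}. Let $\alpha\ne0$ satisfy $Q_0(\alpha,h)=0$. Then $\alpha$ is not a multiple of $h$, so by \eqref{eq:limit} and the classical Hodge-Index theorem,
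$$\lim_{t\to\infty}\frac{g(t)}{t^{d-2}}=\kappa\left(\frac{\big(\int_X\alpha h^{d-1}\big)^2}{\int_Xh^d}-\int_X\alpha^2h^{d-2}\right)>0.$$
In particular $g$ is not identically zero. Proposition \ref{prop:monotone} and Lemma \ref{lem:rational} now give $Q_0(\alpha,\alpha)=-g(0)<0$.
\end{proof}

\begin{corollary}\label{cor:derived}
Under the same hypotheses, $s_\lambda^{(i)}(E)h^i$ has the Hodge-Riemann property with respect to $h$ for $0\le i\le d-2$.
\end{corollary}
\begin{proof}
Take $h$ very ample, and let $X_j$ denote the intersection of $j$ general divisors of class $h$. Let $\sigma$ be the hyperplane class of $\P^i$. The manifold $M=X_i\times\P^i$ has dimension $d$. The bundle $E\langle\sigma\rangle$ on $M$ is ample, because $\xi+\sigma$ is K\"ahler on $\P(E|_{X_i})\times\P^i$. By Theorem \ref{thm:main}, the form $B(\alpha,\beta)=\int_M\alpha\beta\,s_\lambda(E\langle\sigma\rangle)$ has signature $(1,h^{1,1}(M)-1)$.

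Proposition \ref{prop:FL}, applied on the components of $X_{i+2}\times\P^i$, gives $B(h,h)>0$. So $B$ is negative definite on the orthogonal complement of $h$. By \eqref{eq:taylor},
$$B(\alpha,\beta)=\int_X\alpha\beta\,s_\lambda^{(i)}(E)h^i\quad\text{for }\alpha,\beta\in H^{1,1}(X;\R).$$
It remains to note that $H^{1,1}(X;\R)\to H^{1,1}(M;\R)$ is injective. Indeed, a class $\alpha$ in the kernel satisfies $\alpha h^i=0$, hence $\alpha h^{d-2}=0$, and so $\alpha=0$ by the Hodge-Index theorem.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Other characteristic classes}
The only properties of $s_\lambda$ used in \S\ref{sec:main} are Proposition \ref{prop:nef} and $\kappa>0$. So let $P$ be any homogeneous real symmetric polynomial of degree $d-2$ in $e$ variables with $P(1,\ldots,1)>0$. If both parts of Proposition \ref{prop:nef} hold with $P$ in place of $s_\lambda$, then so does Theorem \ref{thm:main}. The conclusions of Proposition \ref{prop:nef} are closed conditions on $P$. This accounts for the fact, observed in \cite{RT3}, that the Hodge-Riemann property can survive a passage to the limit in the polynomial.

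\subsection{Products of Schur classes}
Let $E_1,\ldots,E_m$ be ample vector bundles on $X$, and let $\lambda^1,\ldots,\lambda^m$ be partitions with $\lambda^j_1\le\rank(E_j)$ and $\sum_j|\lambda^j|=d-2$. In \S\ref{sec:nef}, take $Z$ to be the product of the corresponding flag varieties and $F$ the direct sum of the corresponding bundles. The top Chern class of $F$ then pushes forward to $\prod_js_{\lambda^j}(E_j)$. Thus Proposition \ref{prop:nef} holds for such products whenever the bundles are nef and carry a common twist. Only common twists arise in \S\ref{sec:main}, so $\prod_js_{\lambda^j}(E_j)$ has the Hodge-Riemann property, as in \cite[\S9.2]{RT1}.

\end{document}
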